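# Instability of periodic waves and two-hump solitons of three wave interaction with group velocity dispersion and wave number mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear stability of the three wave interacting system in $(1+1)$ dimensions. When the dispersion coefficients have mixed signs, we prove that a periodic wave of any amplitude and phase is unstable for almost all values of these coefficients, provided one explicit function of its profile is not a trigonometric polynomial. This covers, at every modulus, the elliptic waves that Ghosh, Das and Nath reported as stable. For elliptic parameter $\nu\le0.02$, which includes their example, and for $\nu\ge0.9$, we prove instability with no exceptional coefficients. Their two-hump soliton is linearly unstable for all parameters, with growth of order at least $z^{1/2}$ along a sequence of distances.

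## 1. Introduction

Three wave interaction (TWI) describes the exchange of energy between a pump and two daughter waves in a quadratic medium. With group velocity dispersion it supports solitons and periodic wave trains. For second-harmonic generation many of these are known in closed form [2, 3].

Ghosh, Das and Nath [1] constructed five sets of solutions of the nondegenerate system and tested their stability numerically. They reported two sets as stable: an elliptic wave and its two-hump soliton limit, both with dispersion of mixed signs. They left the stability of waves with nontrivial phase open. For the two-wave model with opposite dispersions, Kartashov et al. [4] found high-frequency instabilities of snoidal waves numerically. Rigorous results such as [5] concern positive solitons with dispersion of one sign. We know of no earlier proof of instability for the mixed-sign waves considered here.

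This paper proves three results.

- Periodic waves with mixed dispersion, including those with nontrivial phase, are unstable for almost all dispersion coefficients under a mild Fourier condition (Theorem 1).
- The elliptic waves reported as stable have a real growth rate for *all* dispersion coefficients when $\nu\le0.02$ or $\nu\ge0.9$ (Theorem 2).
- The two-hump soliton is never linearly stable modulo its symmetries (Theorem 3).

Collisions of eigenvalues with opposite Krein signature are a classical source of instability [6, 7]. The difficulty is to show that the coupling at a collision is nonzero. For Stokes waves this was studied at small amplitude in [8], and [9] connects large waves to small ones by a high-frequency analysis. Here the profile stays fixed and the dispersion coefficients are continued analytically. Theorem 2 uses the index idea of Grillakis and Jones [10], whose periodic form goes back to Bronski and Rapti [11]. The radiation mechanism behind Theorem 3 is known from the theory of embedded solitons [12].

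Section 2 gives the model and the solutions. Section 3 sets up the stability problem, Section 4 proves the theorems, and Section 5 concludes. Two estimates are proved in the Appendix.

## 2. Theoretical model and solutions

The model is
$$i(\partial_z+v_j^{-1}\partial_t)F_j-g_j\partial_t^2F_j+\sigma_jN_j(F)e^{\pm i\Delta kz}=0,\qquad N(F)=(F_2^*F_3,\;F_1^*F_3,\;F_1F_2).\tag{1}$$
The sign is $+$ for $j=1,2$ and $-$ for $j=3$. We assume $g_j\ne0$ and $\sigma_j>0$. Put $x=t-z/v$ and, for $\{j,k,l\}=\{1,2,3\}$,
$$F_j=6\Big(\frac{|g_kg_l|}{\sigma_k\sigma_l}\Big)^{1/2}u_j(x,z)\,e^{i(\kappa_jx+\mu_jz)},\qquad \kappa_3=\kappa_1+\kappa_2,\quad\mu_3=\mu_1+\mu_2-\Delta k.$$
Then
$$im_j\partial_zu_j=\varepsilon_jD_ju_j-6N_j(u),\qquad D_j=(\partial_x+i\chi_j)^2+\beta_j.\tag{2}$$
Here $m_j=1/|g_j|$ and $\varepsilon_j=\operatorname{sign}g_j$. With $\delta_j=1/v_j-1/v$, the constants are $\chi_j=\kappa_j-\delta_j/(2g_j)$ and $\beta_j=\mu_j/g_j+\delta_j^2/(4g_j^2)$.

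A *wave* is a solution $\Phi(x)$ of
$$\varepsilon_jD_j\Phi_j=6N_j(\Phi).\tag{3}$$
This equation does not contain $m=(m_1,m_2,m_3)$. One profile therefore solves (1) for all magnitudes of the $g_j$, with $v_j$ and $\Delta k$ adjusted accordingly. Complex periodic $\Phi$ include the nontrivial-phase waves of [1].

We may rescale or reflect $x$. We may also replace $(u,\varepsilon,\chi)$ by $(-u^*,-\varepsilon,-\chi)$. Up to these symmetries, the solutions of [1] studied below are as follows. All have $\chi_j=0$.

### 2.1. Ansatz I: periodic solution

Here $\varepsilon=(-,-,-)$. The branch containing the example of [1] is
$$\Phi_j=\nu\,\mathrm{cn}^2(x,\nu)+\tfrac13\big(\sqrt{1-\nu+\nu^2}+1-2\nu\big)>0,\qquad\beta_j=-4\sqrt{1-\nu+\nu^2}.\tag{4}$$

### 2.2. Ansatz II: periodic solution

Here $\varepsilon=(+,-,-)$ and $\Phi=(p,q,q)$, where $p$ is affine in $\mathrm{cn}^2$ and $q$ is a multiple of $\mathrm{sn}\,\mathrm{cn}$. Let $\gamma=\nu/(2-\nu)$ and $\eta=1-\gamma^2$. Let $\tau$ be twice the Jacobi amplitude. After rescaling $x$,
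$$y=d^2=1+\gamma\cos\tau,\quad\tau'=2d,\quad p=y-\eta,\quad q=\gamma\sin\tau,\quad\beta=(4,\,6\eta-2,\,6\eta-2).\tag{5}$$
The period $T$ corresponds to $0\le\tau\le2\pi$. With $w=\eta/y$ and $h=q/d$ we have
$$d'=-q,\quad q'=2d(y-1),\quad y'=-2hy,\quad w'=2hw,\quad h'=y-w,\quad h^2=2-y-w.\tag{6}$$
These give $p''+4p=6q^2$ and $q''=(2-6y)q$, which is (3).

### 2.3. One and two hump bright soliton solution

The limit $\nu\to1$ of Ansatz II is
$$\Phi=(p,q,q),\qquad p=\operatorname{sech}^2x,\qquad q=\operatorname{sech}x\tanh x,\qquad\beta=(2,-1,-1).\tag{7}$$

## 3. Linear stability analysis of multiple solutions

Insert $u=\Phi+Ue^{-i\Omega z}+V^*e^{i\Omega^*z}$ into (2) and linearize. We call $Y_{j,+}=U_j$ and $Y_{j,-}=V_j$ the six *channels*. They satisfy
$$\big[-(\partial_x+is\chi_j)^2+s\varepsilon_j\Omega m_j\big]Y_{j,s}+(\mathcal VY)_{j,s}=0,\qquad\mathcal V=-\beta+6\varepsilon\mathcal W.\tag{8}$$
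The matrices $\beta$ and $\varepsilon$ are diagonal. The matrix $\mathcal W$ is Hermitian, and its nonzero entries are
$$\mathcal W_{U_1V_2}=\mathcal W_{U_2V_1}=\Phi_3,\qquad\mathcal W_{U_3U_1}=\mathcal W_{V_1V_3}=\Phi_2,\qquad\mathcal W_{U_3U_2}=\mathcal W_{V_2V_3}=\Phi_1,$$
together with their conjugates.

A periodic wave is *unstable* if (8) has a nonzero solution $e^{i\xi x}\times(\text{periodic})$ with $\xi$ real and $\operatorname{Im}\Omega>0$. Such an $\Omega$ lies in the $L^2(\mathbb R)$ spectrum. The set of $m$ for which a wave is unstable is open, because eigenvalues at fixed $\xi$ depend continuously on $m$.

For real $\Phi$ and $\chi=0$, write $u=\Phi+\mathbf r+i\mathbf s$ and $M=\operatorname{diag}(m_j)$. The linearization is
$$M\mathbf r_z=L_-\mathbf s,\quad M\mathbf s_z=-L_+\mathbf r,\qquad L_\pm=\operatorname{diag}(\varepsilon_jD_j)-6\begin{pmatrix}0&\pm\Phi_3&\Phi_2\\\pm\Phi_3&0&\Phi_1\\\Phi_2&\Phi_1&0\end{pmatrix}.\tag{9}$$

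Let $L_\pm(\xi)$ denote these operators on Bloch functions. They are invertible except at finitely many $\xi$ modulo $2\pi/T$. Truncate them to the Fourier modes $|l|\le J$, and let $n(\cdot)$ count negative eigenvalues. For large $J$, each further mode contributes according to the sign of $\varepsilon_j$ alone. Hence
$$\iota(\xi)=n(L_+(\xi))-n(L_-(\xi))$$
is independent of large $J$. It is also independent of $m$.

**Lemma 1.** *If $L_\pm(\xi)$ are invertible and $\iota(\xi)\ne0$, then for every $m$ the wave is unstable, with $\Omega=i\lambda$ and $\lambda>0$.*

*Proof.* Solutions of (9) proportional to $e^{\lambda z}$ form the kernel of the self-adjoint operator
$$\begin{pmatrix}L_+&\lambda M\\\lambda M&-L_-\end{pmatrix}.$$
At $\lambda=0$ its truncation has signature $-2\iota\neq0$. Without the bounded terms containing $\Phi$, its spectrum is symmetric and has modulus at least $\lambda\min m_j$. So the signature is zero at some $\lambda_0$ independent of $J$.

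Each truncation is therefore singular at some $\lambda_J\in(0,\lambda_0)$. The normalized kernel vectors are bounded in $H^2$, and a subsequence converges to a solution. The limiting $\lambda$ is nonzero because $L_\pm(\xi)$ are invertible. ∎

## 4. Results and discussions

### 4.1. Stability of periodic solutions with mixed dispersion

**Theorem 1.** *Let the $\varepsilon_j$ be not all equal, and let $\Phi$ be a periodic solution of (3), with any real $\chi_j,\beta_j$. Put $\Psi=\Phi_3$ if $\varepsilon_1\ne\varepsilon_2$, and $\Psi=\Phi_1\Phi_3$ otherwise. Suppose that $\Psi$ is not a trigonometric polynomial. Then, for almost every $m$, the wave has unstable eigenvalues with arbitrarily large $|\operatorname{Re}\Omega|$. In particular, it is unstable on an open set of $m$ of full measure.*

For Ansatz II, $\Psi=q$ has complex poles. The theorem therefore applies for every $0<\nu<1$.

*Proof.* Scale the period to $2\pi$. For $\Omega>0$, call a channel *propagating* if $s\varepsilon_j=-1$ and *evanescent* otherwise. Each $j$ has one channel of each kind.

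Let $(a,b,c)=(1,2,3)$ if $\varepsilon_1\ne\varepsilon_2$, and $(a,b,c)=(3,1,2)$ otherwise. We may assume $\varepsilon_a=-1$ and $\varepsilon_b=1$, so that $U_a$ and $V_b$ propagate.

- In the first case, $\mathcal W_{U_aV_b}=\Psi$.
- In the second case, no two propagating channels are coupled directly. The only common neighbour of $U_3$ and $V_1$ is $U_2$, and $\mathcal W_{U_3U_2}\mathcal W_{U_2V_1}=\Psi$.

Normalize $m_b=1$, and put $\rho=\sqrt{m_a}$ and $\rho_c=\sqrt{m_c}$. We may discard $\rho=1$. It suffices to treat a compact rectangle $\mathcal R$ in the coordinates $(1,\rho_c)/(\rho-1)$ on which $\rho-1$ has one sign. After reflecting $x$ if necessary, $\hat\Psi(n)\ne0$ for infinitely many $n$ of that sign. Fix such an $n$.

*Step 1: reduction to two modes.* Select the mode $e^{i\xi x}$ of $V_b$ and the mode $e^{i(\xi+n)x}$ of $U_a$. Their wave numbers in (8) are $k=\xi-\chi_b$ and $k+N$, where $N=n+\chi_a+\chi_b$. The wave numbers in the propagating channel of $c$ form a set $k+\chi+\mathbb Z$, with $\chi$ a real constant.

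Replace $\Omega m_a,\Omega m_b,\Omega m_c$ by the independent quantities
$$(k+N)^2+\alpha_a,\qquad k^2+\alpha_b,\qquad\ell^2+\alpha_c,\qquad|\alpha_j|\le C_0.$$
The large constant $C_0$ depends only on $\mathcal R$ and $\|\mathcal V\|$. Fix a small $\delta>0$. Let $\mathcal D\subset\mathbb C^2$ consist of the $(k,\ell)$ such that
$$|\operatorname{Im}k|<1,\qquad|\operatorname{Im}\ell|<3,\qquad r:=\min\operatorname{Re}\{k,\,k+N,\,\ell\}>r_0,$$
and
$$2k,\quad2(k+N),\quad k+\chi\pm\ell\quad\text{are at distance greater than }\delta\text{ from }\mathbb Z.\tag{10}$$

Consider the diagonal operator in square brackets in (8). On a propagating mode its entry is a difference of two squares, minus some $\alpha_j$. Except on the two selected modes, both factors of this difference have modulus at least $\delta$, and one has modulus at least $r$. On evanescent modes the entry has real part at least $r^2-O(1)$.

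For large $r_0$, independent of $n$, a Neumann series thus eliminates all other modes. Equation (8) is solvable exactly when
$$\begin{pmatrix}S_{aa}-\alpha_a&S_{ab}\\S_{ba}&S_{bb}-\alpha_b\end{pmatrix}\tag{11}$$
is singular. Here $S$ is holomorphic in $(k,\ell,\alpha)$, and $S=S^0+O(1/r)$, where $S^0$ is the compression of $\mathcal V$ to the selected modes. Cauchy's estimate gives $\partial_\alpha S=O(1/r)$.

For real parameters $\varepsilon S$ is Hermitian. Hence $S_{aa}$ and $S_{bb}$ are real, and
$$S_{ab}S_{ba}=-|S_{ab}|^2.\tag{12}$$
Set $\alpha_c=0$. By contraction, the diagonal of (11) vanishes for unique holomorphic functions $\alpha_a(k,\ell)$ and $\alpha_b(k,\ell)$. They are real at real points and bounded by $\|\mathcal V\|+1$. Let $\Gamma(k,\ell)$ be the resulting value of $S_{ab}$.

*Step 2: $\Gamma\neq0$ at almost every real point.* Start at any real point of $\mathcal D$. Raise $\operatorname{Im}\ell$ to $2$, and then raise $\operatorname{Im}k$ to $1/2$. Condition (10) persists along this path, and afterwards it holds for all real parts. We can therefore continue within $\mathcal D$ to the ray $\ell=k+3i/2$, $\operatorname{Re}k\to\infty$.

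In the first case, $\Gamma\to-6\hat\Psi(n)\ne0$ along this ray.

In the second case, the Neumann term with one resolvent factor passes through $U_2$. It equals
$$36\sum_l\frac{\hat\Phi_1(n-l)\hat\Phi_3(l)}{(k+\chi_1+\chi_2+l)^2+\ell^2}.$$
All later terms together are $O(|k|^{-3})$, since each has at least two resolvent factors, one of them evanescent. Dominated convergence gives $k^2\Gamma\to18\hat\Psi(n)\ne0$.

So $\Gamma\not\equiv0$ on every component of $\mathcal D$ that contains a real point. Its real zeros form a null set.

*Step 3: nonzero coupling gives instability.* A real point of $\mathcal D$ determines
$$\Omega_*=k^2+\alpha_b,\qquad m_a=\frac{(k+N)^2+\alpha_a}{\Omega_*},\qquad m_c=\frac{\ell^2}{\Omega_*}.\tag{13}$$
Suppose that this $m$ belongs to $\mathcal R$ and that $\Gamma(k,\ell)\ne0$. Keep $k$ and $m$ fixed, and vary $\Omega$ in a disc of large fixed radius about $\Omega_*$. The determinant of (11) is
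$$m_a(\Omega-\Omega_*)^2-S^0_{ab}S^0_{ba}+O(1/r).$$
By Rouché's theorem it has two zeros in the disc.

For real $\Omega$, both diagonal entries are strictly decreasing and vanish at $\Omega_*$. By (12), the determinant is then positive for $\Omega\ne\Omega_*$, and it equals $|\Gamma|^2>0$ at $\Omega_*$. The two zeros are therefore nonreal and conjugate, so the wave is unstable.

*Step 4: almost every $m$ is reached.* For $m\in\mathcal R$ put $(k_0,\ell_0)=N(1,\rho_c)/(\rho-1)$. For large $|n|$, the $m$ for which $(k_0,\ell_0)$ violates (10) with $2\delta$ in place of $\delta$ lie in strips of total measure at most $C\delta$. Here $C$ depends only on $\mathcal R$.

For any other $m$, equations (13) read
$$k-k_0=\frac{\alpha_a-\rho^2\alpha_b}{(\rho-1)(k+N+\rho k)},\qquad\ell-\rho_ck=\rho_c\big(\sqrt{k^2+\alpha_b}-k\big).$$
Both right sides are $O(1/|N|)$. Brouwer's theorem gives a real solution in $\mathcal D$ close to $(k_0,\ell_0)$.

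The smooth map (13) sends the null set of Step 2 to a null set. So, outside a subset of $\mathcal R$ of measure at most $C\delta$, there is an unstable eigenvalue with real part comparable to $n^2$. Since $|n|$ can be arbitrarily large and $\delta$ arbitrarily small, the theorem follows. ∎

### 4.2. Stability of periodic solutions (4) and (5)

**Theorem 2.** *The following waves are unstable, with a real growth rate, for every $m$:*

*(a) every positive periodic wave with $\varepsilon=(-,-,-)$ and $\chi=0$, in particular (4);*

*(b) the wave (5), if $0<\nu\le0.02$ or $0.9\le\nu<1$.*

Part (a) is a routine use of Lemma 1 and confirms a numerical finding of [1]. Part (b) includes the wave with $\nu=0.01$ reported there as stable.

*Proof of (a).* For $\mathbf s_j=\Phi_j\theta_j$,
$$\langle\mathbf s,L_-\mathbf s\rangle=\int\sum_j\Phi_j^2|\theta_j'|^2+6\Phi_1\Phi_2\Phi_3|\theta_1+\theta_2-\theta_3|^2\ge0.$$
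Also $\langle\Phi,L_+\Phi\rangle=-18\int\Phi_1\Phi_2\Phi_3<0$. Hence $\iota(\xi)\ge1$ for small $\xi\ne0$. ∎

*Proof of (b).* We express the mean of $\iota$ through rotation numbers and show that it is negative.

Separating the sum and difference of components 2 and 3 gives $L_\pm\simeq\mathcal A_\pm\oplus H_\pm$, where
$$H_+=-\partial_x^2+6y+2-12\eta,\qquad H_-=-\partial_x^2+2-6y,$$
$$\mathcal A_\pm(a,b)=(a''+4a-12qb,\;H_\mp b-6qa).$$
The operators $\mathcal A_\pm$ are symmetric for the norm $\int|a|^2+2|b|^2$.

The rotation number $R$ of a periodic planar Hamiltonian system is the mean angle turned per period, divided by $\pi$. For a Hill equation it is the mean number of zeros per period. The number of negative eigenvalues of the Hill operator at $\xi T=\theta$ is, with finitely many exceptions,
$$c_R(\theta)=\Big\lfloor\frac{\pi R-\theta}{2\pi}\Big\rfloor+\Big\lfloor\frac{\pi R+\theta}{2\pi}\Big\rfloor+1.$$
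The mean of $c_R$ over $(0,\pi)$ is $R$. Since $H_-q=0$, the rotation number of $H_-$ is $2$. Let $R_H$ be that of $H_+$.

*Reduction of $\mathcal A_\pm$.* The equations $\mathcal A_\pm(a,b)=0$ preserve the form $\omega=da\wedge da'-2\,db\wedge db'$. They have the periodic solutions $K_+=(p',q')$ and $K_-=(2p,q)$. The solutions that are $\omega$-orthogonal to $K_\pm$, taken modulo $K_\pm$, form a planar system. It carries all Floquet multipliers except a double multiplier $1$.

For $\mathcal A_+$, put $b=d\,\tilde b$ and $f=\tilde b'-2a$. Then $\tilde b''=2h\tilde b'-4y\tilde b-6ha$, and (6) gives
$$f''-(6y-6w-4)f=\frac3y\big[p'a'-p''a-2(q'b'-q''b)\big].$$
The bracket is $\omega(K_+,\cdot)$, and $f$ vanishes on $K_+$. Evaluation at $x=0$ gives $df\wedge df'=2\omega$ on the reduced space. So the reduced system is the Hill equation
$$f''=(6y-6w-4)f.\tag{14}$$
Call its rotation number $R_+$.

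The function $\varphi=q/y$ satisfies $-\varphi''+(6y-6w-4)\varphi=6(y-1)\varphi$. It vanishes at $0$ and $T/2$, and
$$\int_0^{T/2}(y-1)\varphi^2dx=\frac{\gamma^3}2\int_0^\pi\cos\tau\,\sin^2\tau\;y^{-5/2}d\tau<0.$$
Thus every solution of (14) has a zero in each half period, and
$$R_+\ge2.\tag{15}$$

For $\mathcal A_-$, subtract at each $x$ the multiple of $(K_-,K_-')$ that makes $qb+q'b'/(4y)=0$. This is possible because $q^2+q'^2/(4y)=\gamma^2$. Orthogonality to $K_-$ then gives
$$b=-\frac{(y-1)(pa'-p'a)}{2d\gamma^2},\qquad\omega=da\wedge da'.\tag{16}$$
Let $R_-$ be the rotation number in these coordinates $(a,a')$. As $\gamma\to0$, both reduced systems tend to $a''+4a=0$ and $T\to\pi$. Hence $R_\pm\to2$.

*The mean index.* For $0<\theta<\pi$, the count $n(\mathcal A_\pm)$ changes only when $e^{i\theta}$ is a multiplier of the reduced system. Such a multiplier is simple. The $\xi$-derivative of the crossing eigenvalue is a positive multiple of $-\operatorname{Im}(a^*a'-2b^*b')$.

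This quantity is nonzero and depends only on the reduced solution. It is negative exactly when that solution turns in the positive sense, that is, when $\pi R_\pm\equiv\theta\pmod{2\pi}$. These are the points where $c_{R_\pm}$ drops by one. At the other crossings $c_{R_\pm}$ rises by one.

Hence $n(\mathcal A_\pm)+c_{R_\pm}(\theta)$ is constant in $\theta$, and by continuity it is constant in $\gamma$. At $\theta=\pi/2$, the two operators $\mathcal A_\pm$ have the same invertible limit as $\gamma\to0$. So the two constants agree, and
$$\frac1\pi\int_0^\pi\iota\,d\theta=R_--R_++R_H-2.\tag{17}$$

The Appendix proves the following bounds.

- If $\nu\ge0.9$, then $R_H=0$ and $R_-\le R_++1$.
- If $\nu\le0.02$, then $R_H\le2-\gamma^2$ and $R_-<2+\gamma^2$.

With (15), the mean (17) is negative in both cases. Lemma 1 completes the proof. ∎

### 4.3. Stability of one, two hump bright soliton solution (7)

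Let $\mathcal K=\operatorname{span}\{(p,0,q),(0,q,q)\}$. The tangent space to the orbit of (7) under translations and phase rotations is $\mathcal T=\mathbb R\Phi'\times\mathcal K$.

**Theorem 3.** *For every $m$, the linearization (9) at the soliton (7) has a solution with smooth, compactly supported data such that*
$$\limsup_{z\to\infty}z^{-1/2}\operatorname{dist}_{L^2}\big((\mathbf r,\mathbf s)(z),\mathcal T\big)>0.$$

We work in the invariant class where component 1 is even and components 2 and 3 are odd. In this class $\mathcal T$ reduces to $\mathcal T_0=\{0\}\times\mathcal K$.

**Lemma 2.** *In this class, $L_+\mathbf r=(c_1p,c_2q,c_3q)$ has at most one solution tending to zero at infinity. It has none unless $c_1=c_2+c_3$.*

*Proof.* The difference $\mathbf r_3-\mathbf r_2$ is determined uniquely, because $-\partial_x^2+1+6p$ is positive. Put $a=\mathbf r_1$ and $b=(\mathbf r_2+\mathbf r_3)/2$. The scaling mode $(a,b)=(2p+xp',\,2q+xq')$ produces the right side $(-4p,-2q)$. Adding a multiple of it reduces the problem to
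$$a''+2a-12qb=cp,\qquad-b''+b-6pb-6qa=0,\qquad c=c_1-c_2-c_3.$$
We show that $a=b=0$ and $c=0$.

Write $a=A(y)$ and $b=qB(y)$, with $y=\operatorname{sech}^2x$. Then
$$4y^2(1-y)A_{yy}+(4y-6y^2)A_y+2A-12y(1-y)B=cy,$$
$$4y^2(1-y)B_{yy}+(8y-14y^2)B_y+6A=0.$$
The only singular points are $0$, $1$ and $\infty$, and they are regular. Power series at $y=0$ have $A_0=0$ and, for $n\ge1$ with $B_{-1}=0$,
$$(4n^2+2)A_n=(n-1)(4n-2)A_{n-1}+12(B_{n-1}-B_{n-2})+c\,\delta_{n1},$$
$$4n(n+1)B_n=(n-1)(4n+6)B_{n-1}-6A_n.$$
The coefficient $B_0$ is free. The homogeneous system has only one decaying mode as $x\to+\infty$, so these series give all decaying solutions.

Parity makes $A$ and $B$ analytic at $y=1$ as well. They are therefore entire with polynomial growth, so they are polynomials. If they are not both zero, take the least $n\ge1$ with $\deg A\le n$ and $\deg B\le n-1$. The recurrences give
$$n(4n+2)A_n=12B_{n-1},\qquad(n-1)(4n+6)B_{n-1}=6A_n.$$
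This forces $n(n-1)(2n+1)(2n+3)=18$. The left side is $0$ for $n=1$ and at least $70$ for $n\ge2$. Hence $A=B=0$ and $c=0$. ∎

*Proof of Theorem 3.* Let $\mathcal L$ be the generator of (9), and let $\Pi$ be the orthogonal projection onto $\mathcal T_0^\perp$. Since $L_-\mathcal K=0$, the quantities $\langle M\mathbf r,K\rangle$ with $K\in\mathcal K$ are conserved. Choose a two-dimensional space $\mathcal F$ of smooth, compactly supported data $(\mathbf r,0)$ on which these quantities are coordinates.

Suppose that $\|\Pi e^{z\mathcal L}f\|=o(z^{1/2})$ for all $f\in\mathcal F$. For small $\lambda>0$ put
$$Y_\lambda=\lambda\int_0^\infty e^{-\lambda z}\,\Pi e^{z\mathcal L}f\,dz.$$
Then $\|Y_\lambda\|_{L^2}=o(\lambda^{-1/2})\|f\|$, and
$$(\lambda-\mathcal L)Y_\lambda=\lambda f+k_\lambda,\qquad k_\lambda\in\mathcal T_0.\tag{18}$$

Let $\|Y\|_*=\|e^{-|x|/2}Y\|_{L^2}$. The conserved quantities give $\|f\|\le C\|Y_\lambda\|_*$. Pairing (18) with $\mathcal T_0$ gives $\|k_\lambda\|\le C\|Y_\lambda\|_*$. For each $\lambda$ we can therefore choose two data, bounded uniformly in $\lambda$, whose $Y_\lambda$ are orthonormal for $\|\cdot\|_*$.

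For either of them, write $Y_\lambda=(\mathbf r,\mathbf s)$ and $U=\mathbf r+i\mathbf s$. Equation (18) becomes
$$(\partial_x^2+2-i\lambda m_1)U_1=S_1,\qquad(-\partial_x^2+1-i\lambda m_j)U_j=S_j\quad(j=2,3),$$
with $\|e^{|x|/2}S_j\|_{L^2}\le C$. The Green functions and their first derivatives are uniformly bounded, so $U$ is bounded in $C^1(\mathbb R)$. Along a subsequence $\lambda\to0$, the function $U$ converges locally uniformly and in $\|\cdot\|_*$, and each $S_j$ converges in $L^1$. The limits of $U_2$ and $U_3$ tend to zero at infinity.

For the first component, Plancherel's theorem gives
$$\int\frac{|\hat S_1(k)|^2\,dk}{(k^2-2)^2+\lambda^2m_1^2}=o(\lambda^{-1}).$$
The functions $\hat S_1$ are uniformly Lipschitz, so $\hat S_1(\pm\sqrt2)\to0$. The limit of $U_1$ is a convolution with a multiple of $e^{-i\sqrt2|x|}$, and its amplitudes at infinity are proportional to these two values. It therefore tends to zero as well.

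We obtain two independent decaying solutions of
$$L_-\mathbf s=0,\qquad\mathbf s\perp\mathcal K,\qquad L_+\mathbf r\in M\mathcal K.$$
The solutions of $L_-\mathbf s=0$ that decay at $+\infty$ form a two-dimensional space. That space is $\mathcal K$, so $\mathbf s=0$. The vector $M(0,q,q)=(0,m_2q,m_3q)$ violates the condition of Lemma 2. Hence the possible $\mathbf r$ span at most one dimension, a contradiction. ∎

## 5. Conclusion

The two families reported as stable in [1] are not linearly stable in general. The elliptic waves are unstable at every modulus for almost all dispersion coefficients, and for all coefficients when $\nu\le0.02$ or $\nu\ge0.9$. The two-hump soliton is linearly unstable without exception. Theorem 1 also settles, for almost all mixed dispersion coefficients, the nontrivial-phase problem of [1] for waves satisfying its Fourier condition.

These effects can escape the eigenvalue computations of [1]. Those test perturbations of one fixed period, and algebraic growth need not produce an eigenvalue off the imaginary axis.

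For $0.02<\nu<0.9$ we have not excluded a closed null set of exceptional coefficients. We also do not determine whether the soliton has exponentially growing modes.

## Appendix: Estimates of the rotation numbers

For the equation $\mathcal A_-(a,b)=0$, put $E=2y-1$ and
$$Z=a'+4db,\qquad Y=db'+2qb-a,\qquad W=(2pb-qa)/d.$$
These vanish on $K_-$, so they are functions on the reduced space. By (6),
$$Z'=4Y,\quad Y'=(p-1)Z+4yW,\quad W'=2(1-w)Y-h(Z+W),\quad hY=pZ-EW.\tag{19}$$
The last relation is the condition $\omega(K_-,\cdot)=0$. Where $q\neq0$, the representative with $b=0$ has $Z=a'$ and $W=-ha$. Hence
$$dZ\wedge dW=h\,\omega,\qquad dZ\wedge dY=-E\,\omega.\tag{20}$$

### Case 1. $\nu\ge0.9$

Here $\eta\le1/3$. Write $y_\pm=1\pm\gamma$, so that $y_+>12/7$ and $y,w\in[y_-,y_+]$.

We have $H_+d^{-1}=(6y+2w-12\eta)d^{-1}$ and $6y+2w\ge4\sqrt{3\eta}\ge12\eta$. Thus $H_+\ge0$ and $R_H=0$.

Put $Q=(1+w/2)Z-2W$ and $G=Z/h$. Equations (19) give
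$$Q'=AG-\frac\kappa hQ,\qquad G'=\frac{2E}{h^2}Q+\frac\kappa hG,$$
where
$$\kappa=2-6\eta-y+2w,\qquad A=6-3y+(3-9\eta)w-\tfrac32\eta\ge3y_--\tfrac32y_-y_+>0.$$
By (20), $dQ\wedge dQ'=2A\omega$. In the coordinates (16), the coefficient of $a'$ in $Q$ is
$$1+\tfrac w2-3\eta(y-1)(1-w)/\gamma^2>0.$$
So $Q$ does not wind relative to these coordinates, and $R_-$ is the mean number of zeros of $Q$ per period.

Define
$$B=A+3(y-y_-)=3y_+-\tfrac32\eta+(3-9\eta)w,\qquad\vartheta=\frac{(3-9\eta)w}B\in[0,\tfrac12],$$
$$X=\frac{BG}Q-\frac\kappa h-h\vartheta=\frac{Q'}Q+\frac{3(y-y_-)Z}{hQ}-h\vartheta.$$
The function $X$ is regular except at the zeros of $Q$ and the multiples of $T$. We have $B'=2h\vartheta B$, and (6) gives
$$2EA/h^2-(\kappa/h)'+\kappa^2/h^2=10y-6w-4.$$
It follows that
$$X'+X^2-(6y-6w-4)=\frac{B(B-A)G^2}{Q^2}+3h^2\vartheta^2+4y+\frac{6yE}{y_+-y}+\vartheta\big[w(7-12y)-y\big].\tag{21}$$

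The right side is nonnegative, because $B\ge A$ and the last three terms have nonnegative sum:

- If $y\le7/12$, then $6yE/(y_+-y)\ge-6y/y_+\ge-7y/2$, and the last term is at least $-y/2$.
- If $y\ge7/12$, then $E>0$, and the last term is at least $-y/2-6\eta\ge-y/2-2$. Also $7y/2>2$.

Choose a real solution $Q$ with no zero at a multiple of $T$. Choose a solution $f$ of (14) with no zero in common with $Q$. Take two consecutive zeros of $Q$ with no multiple of $T$ between them. Across this interval $X$ runs from $+\infty$ to $-\infty$.

If $f$ had no zero there, (21) would give $(X-f'/f)'\ge-(X+f'/f)(X-f'/f)$. Then $X-f'/f$ would stay positive, which is impossible. So $f$ vanishes in every such interval. At most one interval per period is omitted, and therefore $R_+\ge R_--1$.

### Case 2. $\nu\le0.02$

Here $\gamma\le1/99$.

*The bound on $R_H$.* Let $C=2\eta^{3/2}$. The functions $d\exp(\pm iC\int dx/y)$ solve the Hill equation with potential $2-2y-C^2/y^2$. The potential of $H_+$ exceeds this by $8y+4\eta^3/y^2-12\eta$, which is nonnegative by the arithmetic–geometric mean inequality. Writing $\langle\cdot\rangle$ for the mean in $\tau$, we get
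$$R_H\le C\langle y^{-3/2}\rangle\le C\big(\langle y^{-1}\rangle\langle y^{-2}\rangle\big)^{1/2}=2\sqrt\eta\le2-\gamma^2.$$

*The bound on $R_-$.* Since $E>0$, equations (19) reduce to
$$(PZ_\tau)_\tau+\Lambda Z=0,\qquad P=\frac dE,\qquad\Lambda=\frac{1-p-4yp/E}{dE}.\tag{22}$$
Let $R_Z$ be its rotation number. By (20), the coordinates $(Z,Y)$ reverse the orientation. They depend continuously on $\gamma$, and $R_-,R_Z\to2$ as $\gamma\to0$. Hence $R_-=4-R_Z$, and we must show that $R_Z>2-\gamma^2$.

Let $\mu_0$ be the lowest Dirichlet eigenvalue of $-\partial_\tau P\partial_\tau-\Lambda$ on $(0,\pi)$. If $\mu_0\le0$, then $R_Z\ge2$ and we are done. Assume $\mu_0>0$.

Use the test function $h/y=\gamma y^{-3/2}\sin\tau$. By Jensen's inequality its squared norm is at least $\pi\gamma^2/2$. With $\zeta=\gamma\cos\tau$, the Rayleigh quotient gives
$$\mu_0\le\frac2\pi\int_0^\pi\sin^2\tau\,\big[\zeta^2(4+7\zeta)-\gamma^2(1-2\zeta-6\zeta^2)\big]\,g(\zeta)\,d\tau,$$
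where
$$g(\zeta)=(1+\zeta)^{-9/2}(1+2\zeta)^{-2}=1-\tfrac{17}2\zeta+\tfrac{339}8\zeta^2+\cdots.$$
For the weight $\frac2\pi\sin^2\tau$, the means of $\cos^2\tau$ and $\cos^4\tau$ are $1/4$ and $1/8$. So the $\gamma^2$ term cancels, and the $\gamma^4$ term is $\frac{13}{32}\gamma^4$. Cauchy's estimate on $|\zeta|=1/4$ bounds the $n$th Taylor coefficient of $g$ by $15\cdot4^n$. The remaining terms are then at most $3000\gamma^6$. Thus $\mu_0<\gamma^4$.

Replace $\Lambda$ by $\Lambda+\mu$ in (22), with $0\le\mu\le\mu_0$. Then $|1/P-1|$ and $|\Lambda+\mu-1|$ are less than $0.09$. By Gronwall's inequality, the monodromy matrix $\mathcal M(\tau)$ of $(Z,PZ_\tau)$ satisfies
$$\|\mathcal M(\tau)-I\|\le e^{0.18\pi}-1<1$$
at every base point $\tau$. Its trace $\Delta(\mu)$ has derivative $-\int_0^{2\pi}\mathcal M_{12}\,d\tau$, which has modulus at most $2\pi$.

At $\mu=\mu_0$ the trace and the rotation number both equal $2$. Therefore
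$$|\Delta(\mu)-2|\le2\pi\gamma^4<2-2\cos(\pi\gamma^2)\qquad(0\le\mu\le\mu_0).$$
The rotation number cannot fall to $2-\gamma^2$ as $\mu$ decreases to $0$. Hence $R_Z>2-\gamma^2$. ∎
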